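\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\us}{u_\star}
\newcommand{\xs}{x_\star}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sgn}{sgn}

\title{Stable traveling waves of scalar balance laws:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

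\begin{document}
\maketitle

\begin{abstract}
Duch\^ene and Rodrigues classified the non-degenerate traveling waves of generic scalar balance laws according to their spectral and nonlinear stability. We give a short, self-contained proof of their theorem. The amount by which a solution fails to satisfy the profile equation obeys a Riccati equation along characteristics, and we integrate it explicitly. This replaces the weighted resolvent bounds and evolution systems of the original proof, and requires one derivative less on the nonlinearities.
\end{abstract}

\tableofcontents

\section*{Introduction}

This note is about traveling waves $U(x-\sigma t)$, continuous or not, of
\begin{equation}\label{eq}
\partial_tu+\partial_x\big(f(u)\big)=g(u),\qquad u:\R_+\times\R\to\R .
\end{equation}
For convex fluxes, the role of these waves in the large-time dynamics was described in the 1990s by means of generalized characteristics \cite{FH,S,MS}. Stability in piecewise smooth norms, with neither convexity nor localization, was settled by Duch\^ene and Rodrigues, first for constants and Riemann shocks \cite{DR1} and then in general \cite{DR2}; see \cite{D} for an overview. Their main theorem \cite[Theorem~3.2]{DR2} says that, for generic $(f,g)$, spectral and nonlinear stability of a non-degenerate wave are equivalent, and hold exactly for five explicit classes of profiles. It is restated below as Theorem~\ref{T.main}.

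The hard part is the stability of waves with a characteristic point, that is, a point where $f'(U)=\sigma$. The proof in \cite{DR2}, the only one we know of, establishes weighted resolvent bounds for a family of perturbations of the linearized operator, applies the theory of non-autonomous evolution systems, and closes a Duhamel argument. Waves with jumps are then reduced to fronts by modifying $g$, and constant parts are handled by \cite{DR1}.

We use three elementary observations instead. Each smooth piece of the profile solves an equation $U'=F(U)$. We call $w=\partial_xu-F(u)$ the \emph{defect} of a solution $u$.
\begin{itemize}
\item Along characteristics, $(u,w)$ solves exactly
\[
\dot u=g(u),\qquad \dot w=\big(\lambda_1(u)-f''(u)\,w\big)\,w,\qquad\text{where }\lambda_1=g'-2f''F .
\]
\item For a stable wave, $\lambda_1\le-\theta_0<0$ at all the relevant zeros of $g$, including the repelling one carried by the characteristic point. Hence $\lambda_1+\theta_0\le M|g|$. As $u$ is monotone along characteristics, $\int|g(u)|\dd t$ is bounded, and so $w=O(e^{-\theta_0t})$.
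\item The solution is recovered from its defect by integrating $\partial_xu=F(u)+w$ from the characteristic point, and this ordinary differential equation is stable in both directions.
\end{itemize}
The argument covers constant pieces (take $F=0$). It also works on intervals with outflow boundaries, so $g$ is never modified. Its linear version gives spectral stability. We need $f\in\cC^3$ and $g\in\cC^2$, where \cite{DR2} needs $\cC^4$ and $\cC^3$. We recover the decay rates of \cite{DR2}, except in a resonant case where a factor $1+t$ is unavoidable (Remark~\ref{R.resonance}).

Several ingredients come from earlier work. The defect is the hyperbolic analogue of the \emph{shape defect function} that An, Henderson and Ryzhik \cite{AHR1,AHR2} use for reaction-diffusion fronts, which has roots in \cite{FM}. Its linearization $\partial_x-U''/U'$ is already central in \cite[Section~4.2]{DR2}, where the linear part of Lemma~\ref{L.rebuild} is proved. Riccati equations for gradients go back to Lax \cite{L}. B\"arlin \cite{B} integrates along characteristics to get damping estimates for non-characteristic profiles of systems. The instability examples and sign arguments of Sections~\ref{S.inst} and~\ref{S.class} are shortened versions of those in \cite{DR2}, and gluing smooth solutions along shocks is taken from \cite{DR1,DR2}. No result of these papers is used. We do not revisit the complements to the classification found in \cite{DR2}, such as additional small shocks, several space dimensions or non-generic equations.

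Section~\ref{S.prelim} contains definitions and tools, and Section~\ref{S.inst} the instabilities. The theorem is stated in Section~\ref{S.class} and reduced there to stability statements. These are proved for one smooth piece in Section~\ref{S.piece} and for whole waves in Section~\ref{S.general}.

\section{Preliminaries on waves and characteristics}\label{S.prelim}

Throughout, $f\in\cC^3(\R)$ and $g\in\cC^2(\R)$. The space $BUC^k$ consists of functions whose derivatives up to order $k$ are bounded and uniformly continuous. Spectral statements are made in $BUC^k$ for an arbitrary fixed $k\ge1$, and assume $f\in\cC^{k+2}$, $g\in\cC^{k+1}$. Constants $C$ never depend on time or on the perturbation.

\subsection{Structure of profiles}

Let $s_f(u,v)=\int_0^1f'(u+\tau(v-u))\dd\tau$. A jump from $u_l$ to $u_r$ is \emph{strictly admissible} if $s_f(u_l,v)>s_f(v,u_r)$ for all $v$ in the closed interval between $u_l$ and $u_r$. This combines the strict Oleinik condition with the Lax inequalities $f'(u_l)>s_f(u_l,u_r)>f'(u_r)$. By compactness it is an open condition on $(u_l,u_r)$.

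We use two classical facts \cite{K,Da}. A bounded entropy solution on $[0,T]\times\R$ is determined by its initial datum. A bounded piecewise $\cC^1$ function is an entropy solution if it solves \eqref{eq} off a locally finite family of disjoint $\cC^1$ curves, along which its jumps are strictly admissible and travel at speed $s_f(u_l,u_r)$.

\begin{Definition}
A \emph{wave} is an entropy solution $U(x-\sigma t)$ of \eqref{eq} with $U$ bounded and $\cC^1$ outside a closed discrete set $D$. Its \emph{pieces} are the components of $\R\setminus D$. A point $\xs\notin D$ is \emph{characteristic} if $\us=U(\xs)$ satisfies $f'(\us)=\sigma$. An \emph{endstate} $u_\infty$ is the limit of $U$ at an infinite end of a piece. The wave is \emph{non-degenerate} if
\begin{enumerate}
\item $f''(\us)\ne0$ at every characteristic point;
\item at every $d\in D$ the jump from $U(d^-)$ to $U(d^+)$ is strictly admissible;
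\item $f'(u_\infty)\ne\sigma$ and $g'(u_\infty)\ne0$ for every endstate.
\end{enumerate}
\end{Definition}

The limits involved exist as a consequence of the first condition, see the next proof. From now on $U$ is non-degenerate. Passing to the moving frame, that is, replacing $f(u)$ by $f(u)-\sigma u$, we assume $\sigma=0$. We write
\[
a=f',\qquad b=a(U),\qquad [h]_d=h(d^+)-h(d^-),\qquad \mu_d=\frac{[g(U)]_d}{[U]_d}.
\]
Thus $bU'=g(U)$ outside $D$, and $b(d^-)>0>b(d^+)$ for $d\in D$.

To each piece $P$ we attach a function $F$. If $U$ is constant on $P$, we set $F=0$. Otherwise we set $F=g/a$. The zeros of $a$ in $U(P)$ are simple and are zeros of $g$, so $F$ extends across them as a $\cC^1$ function ($\cC^k$ in spectral statements), with $F(\us)=g'(\us)/a'(\us)$.

\begin{Lemma}\label{L.profile}
On every piece, $U'=F(U)$. Constant pieces are unbounded, and $g(U)=0$ on them. On a non-constant piece:
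\begin{enumerate}
\item $U'$ does not vanish, and $g(U)$ has a nonzero limit at each finite end;
\item $b'(\xs)=g'(\us)\ne0$ at each characteristic point;
\item at an end $\pm\infty$ one has $F(u_\infty)=g(u_\infty)=0$ and $\pm F'(u_\infty)=\pm g'(u_\infty)/a(u_\infty)<0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On a constant piece $b$ is constant, so it cannot be negative at one end and positive at the other. Hence the piece is unbounded.

On a non-constant piece $P$ we have $b\,(U'-F(U))=0$. On a component of the open set $\{U'\ne F(U)\}$, $b$ vanishes, so $U$ is constant and $U'-F(U)$ is a nonzero constant. This component would be closed in $P$, hence equal to $P$, which is absurd. So $U'=F(U)$, and $U$ is strictly monotone. Since $a\neq0$ at the limits of $U$, $F$ is $\cC^1$ near $\overline{U(P)}$. A non-constant solution cannot reach a zero of $F$ at finite $x$, and it converges to a simple zero as $x\to\pm\infty$ only if $\pm F'<0$ there. This gives 1 and 3. Finally $b'=a'(U)F(U)$ gives 2.
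\end{proof}

For both choices of $F$ one has the identity
\begin{equation}\label{e.bernoulli}
gF'-g'F+a'F^2=0 .
\end{equation}
The growth rates that we shall meet are the $\cC^1$ functions $\lambda_j=g'-(j+1)\,a'F$, $j\ge0$. They satisfy
\begin{equation}\label{e.rates}
\lambda_j(u_\infty)=g'(u_\infty),\qquad\lambda_j(\us)=-j\,g'(\us).
\end{equation}

Near $d\in D$, let $V_-$ and $V_+$ be the continuations across $d$ of the left and right pieces of $U$, each by its own equation $V'=F(V)$. A shock joining them at position $x$ has speed $S_d(x)=s_f(V_-(x),V_+(x))$. This function is $\cC^2$. Since $f(V_\pm)'=g(V_\pm)$ and $[f(U)]_d=0$,
\begin{equation}\label{e.speed}
S_d(d)=0,\qquad S_d'(d)=\mu_d .
\end{equation}

\subsection{Characteristics}\label{S.char}

Let $\Phi_t$ be the flow of $\dot u=g(u)$. For a $\cC^1$ datum $u_0$, set
\begin{equation}\label{e.X}
X(t,y)=y+\int_0^ta\big(\Phi_s(u_0(y))\big)\dd s,\qquad
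J=\partial_yX=1+u_0'\int_0^ta'\big(\Phi_s(u_0)\big)\,\Phi_s'(u_0)\dd s .
\end{equation}
As long as $J>0$, a $\cC^1$ solution of \eqref{eq} is given by
\begin{equation}\label{e.sol}
u(t,X(t,y))=\Phi_t(u_0(y)),\qquad \partial_xu(t,X(t,y))=\frac{\Phi_t'(u_0(y))\,u_0'(y)}{J(t,y)} .
\end{equation}
In particular, a datum in $BUC^1(\R)$ generates a $BUC^1$ solution on a time interval whose length, like the bounds on the solution, depends only on $\norm{u_0}_{W^{1,\infty}}$. Differentiating \eqref{e.sol} in $t$, we see that along characteristics $p=\partial_xu$ satisfies
\begin{equation}\label{e.p}
\dot p=\big(g'(u)-a'(u)\,p\big)\,p .
\end{equation}

These formulas also describe \emph{local perturbations} of $U$. Suppose that $u_0-U$ is $\cC^1$ and supported in the interior of a compact interval $Y$ contained in a piece $P$. As long as $J(t,\cdot)>0$ on $Y$ and $X(t,Y)\subset P$, the entropy solution is given by \eqref{e.sol} on $X(t,Y)$ and equals $U$ elsewhere. Indeed, the characteristics issued near $\partial Y$ are those of $U$.

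Our exponential bounds come from the following lemma.

\begin{Lemma}\label{L.key}
Let $K$ be a compact interval in which the zeros of $g$ are simple. Let $\theta\in\R$, and let $h$ be Lipschitz on $K$, with $h\le-\theta$ at these zeros. There is $C$ such that every solution $u:[s,t]\to K$ of $\dot u=g(u)$ satisfies
\[
\exp\int_s^th(u(\tau))\dd\tau\le Ce^{-\theta(t-s)} .
\]
\end{Lemma}

\begin{proof}
The assumptions give $h+\theta\le M|g|$ on $K$ for some $M$. Since $u$ is monotone, $\int_s^t|g(u)|=|u(t)-u(s)|\le|K|$. Take $C=e^{M|K|}$.
\end{proof}

\subsection{Notions of stability}

As in \cite{DR2}, shapes are compared after positions have been adjusted. A \emph{synchronization} is a map $\Psi:\R\to\R$ with $\Psi'\in BUC^0$ and $|\Psi'-1|\le\frac12$. When $u\circ\Psi-U\in BUC^1(\R\setminus D)$, we set
\[
N(u,\Psi)=\norm{\Psi'-1}_{L^\infty}+\norm{u\circ\Psi-U}_{W^{1,\infty}(\R\setminus D)} .
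\]

\begin{Definition}\label{D.stable}
The wave is \emph{nonlinearly stable} if for every $\delta>0$ there is $\eps>0$ with the following property. If $N(u_0,\Psi_0)\le\eps$, then the entropy solution issued from $u_0$ is global, and $N(u(t),\Psi(t,\cdot))\le\delta$ for all $t\geq0$, for some synchronizations $\Psi(t,\cdot)$ that are jointly continuous in $(t,x)$ and satisfy $\Psi(0,\cdot)=\Psi_0$ on $D$.
\end{Definition}

On both sides of the dichotomy we prove much more than this definition asks. Note that if $2\delta<|[U]_d|$, then $\Psi(t,d)$ is a jump point of $u(t)$. By continuity, it then follows the shock issued from $\Psi_0(d)$.

The linearized operator of \cite{DR2} acts on $BUC^k(\R\setminus D)\times\ell^\infty(D)$, with maximal domain, by
\[
\cL(v,y)=\Big(Lv,\ \Big(\mu_d\,y_d+\frac{[bv]_d}{[U]_d}\Big)_{d\in D}\Big),\qquad
Lv=-(bv)'+g'(U)v=-bv'+\lambda_0(U)v .
\]
The wave is \emph{spectrally stable} if $\cL$ has no spectrum with positive real part. On a non-constant piece $\lambda_0=aF'$, so that
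\begin{equation}\label{e.factor}
Lv=-b\,\big(v'-F'(U)v\big)=-b\,U'\,(v/U')' .
\end{equation}

\section{Three instability mechanisms}\label{S.inst}

\subsection{Instability at an endstate}

\begin{Proposition}\label{P.I}
Suppose that an endstate of a piece $P$ satisfies $\gamma=g'(u_\infty)>0$. Then $\gamma$ is in the spectrum of $\cL$. Moreover there are $\delta>0$, $\chi\in\cC_c^\infty$, $\eta_n\to0$, and $x_n$ tending to this end of $P$, such that $U+\eta_n\chi(\cdot-x_n)$ generates an entropy solution $u_n$ on $[0,n]$ for which $u_n-U$ is $\cC^1$ with compact support in $[0,n]\times P$, and
\[
\norm{u_n(n)\circ\Psi-U}_{L^q(P)}\ge\delta
\]
for all $1\le q\le\infty$ and all synchronizations with $\Psi(P)=P$. In particular $U$ is nonlinearly unstable.
\end{Proposition}

\begin{proof}
By symmetry, assume that the end is $+\infty$ and that $U\le u_\infty$ on $P$. Take $\chi$ supported in $[-2,2]$, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. At $+\infty$, $\lambda_0(U)-\gamma$ tends to $0$ together with $k$ derivatives. Hence $v_n=\chi(\cdot/n-n)$ satisfies $(\cL-\gamma)(v_n,0)\to0$ while $\norm{v_n}_{L^\infty}=1$. This proves the spectral claim.

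Let $K=[u_\infty-r,u_\infty+r]$ contain no other zero of $g$. Lemma~\ref{L.key} with $h=\pm g'$ gives $C_0^{-1}e^{\gamma t}\le\Phi_t'(v)\le C_0e^{\gamma t}$ as long as the trajectory of $v$ stays in $K$. By integration in $v$, the same bounds hold for $(\Phi_t(v)-u_\infty)/(v-u_\infty)$.

Set $\eta_n=\kappa e^{-\gamma n}$ with $2\kappa C_0<r$. Choose $x_n\geq n$ so large that $|U-u_\infty|+|U'|\le\eta_n/2$ on $Y=[x_n-3,x_n+3]$, and that $Y$ is at distance more than $n\max_K|a|$ from $\R\setminus P$. Up to time $n$, the values issued from $Y$ stay in $K$, and \eqref{e.X} gives $|J-1|\le C\eta_ne^{\gamma n}=C\kappa$. This is at most $\frac12$ if $\kappa$ is small, independently of $n$. So $u_n$ is a local perturbation as in Section~\ref{S.char}.

We have $u_n(n)\ge u_\infty+\kappa/(2C_0)$ on $X(n,[x_n-1,x_n+1])$, an interval of length at least $1$. Its preimage by $\Psi$ has length at least $\frac23$ and lies in $P$, where $U\le u_\infty$. So $\delta=\kappa/(3C_0)$ works. Finally, the jumps of $u_n$ do not move, so $\Psi(P)=P$ is forced in Definition~\ref{D.stable}.
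\end{proof}

\subsection{Instability at a characteristic point}

\begin{Proposition}\label{P.C}
Suppose that $\gamma=g'(\us)<0$ at a characteristic point $\xs$. Then $-\gamma$ is in the spectrum of $\cL$. Moreover, for every small compact interval $Y$ centered at $\xs$ there is $\chi\in\cC^\infty_c$ such that, for all small $\eta>0$, $U+\eta\chi$ generates a bounded entropy solution on some $[0,T)$, $T<\infty$, for which $u-U$ is $\cC^1$ and supported in $Y$, and
\[
\norm{\partial_xu(t)}_{L^\infty(Y)}\to\infty\quad\text{as }t\to T .
\]
In particular $U$ is nonlinearly unstable.
\end{Proposition}

\begin{proof}
Let $\Lambda(v)=(v'-F'(U)v)(\xs)$. By \eqref{e.factor} and $b(\xs)=0$, we have $\Lambda(Lv)=-b'(\xs)\Lambda(v)=-\gamma\Lambda(v)$ on the domain of $L$. So $\cL+\gamma$ is not onto.

Take $Y$ so small that $(x-\xs)\,b(x)<0$ on $Y\setminus\{\xs\}$ and that $U(Y)$ lies in the basin of attraction of $\us$ for $\Phi$. Take $\chi$ supported in the interior of $Y$, with $\chi(\xs)=0$ and $\chi'(\xs)=U'(\xs)=\gamma/a'(\us)$. For small $\eta$, the values $\Phi_t(u_0(y))$, $y\in Y$, are bounded for $t\ge0$, and the characteristics issued from $\partial Y$ stay in $Y$. By \eqref{e.X},
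\[
J(t,\xs)=1+(1+\eta)(e^{\gamma t}-1)\longrightarrow-\eta\quad\text{as }t\to\infty .
\]
So there is a first time $T$ at which $J(T,y)=0$ for some $y\in Y$. Before $T$ the solution is a local perturbation as in Section~\ref{S.char}. By \eqref{e.X}, $u_0'(y)\ne0$, so \eqref{e.sol} shows that $\partial_xu$ blows up. As $U'$ is locally bounded, no synchronization continuous on $[0,T]\times\R$ keeps $N$ bounded.
\end{proof}

\subsection{Instability of a shock position}

\begin{Proposition}\label{P.J}
Suppose that $\mu_d>0$ for some $d\in D$. Then $\mu_d$ is an eigenvalue of $\cL$. Moreover there is $\delta>0$ such that, for all small $\eta>0$, there is an entropy solution $u$ on some $[0,T]$ whose jumps are those of $U$, except that the one at $d$ is moved to $\phi(t)$, with the following properties.
\begin{enumerate}
\item Let $\chi$ be smooth and supported in a small neighborhood of $d$, with $\chi(d)=1$, and let $\Psi_0=\mathrm{Id}+\eta\chi$. Then $u(0)\circ\Psi_0-U$ vanishes outside the support of $\chi$. It tends to $0$ with $\eta$ in $W^{j,q}(\R\setminus D)$ for all $q$, and all $j\geq1$ such that $f\in\cC^{j+1}$, $g\in\cC^j$.
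\item $\norm{u(T)\circ\Psi-U}_{L^q}\ge\delta$ for all $1\le q\le\infty$ and all synchronizations with $\Psi(d)=\phi(T)$.
\end{enumerate}
In particular $U$ is nonlinearly unstable.
\end{Proposition}

\begin{proof}
An eigenvector is $(0,y)$, where $y$ is the indicator function of $\{d\}$.

Let $V_\pm$ be defined on $[d-2r,d+2r]$, an interval containing no other point of $D$. By \eqref{e.speed} we may reduce $r$ so that $S_d>0$ on $(d,d+r]$ and the jumps from $V_-(x)$ to $V_+(x)$ are strictly admissible there. The solution of $\phi'=S_d(\phi)$, $\phi(0)=d+\eta$, reaches $d+r$ at some time $T$. Let $u$ be $V_-$ on $[d-2r,\phi(t))$, $V_+$ on $(\phi(t),d+2r]$, and $U$ elsewhere. This is an entropy solution. Near $d$,
\[
u(t)\circ\Psi-U=V_\pm\circ\Psi-V_\pm\quad\text{on }\{\pm(x-d)>0\},\qquad\text{whenever }\Psi(d)=\phi(t).
\]
At $t=0$ this gives 1, since $V_\pm\in\cC^{j+1}$. As $[g(U)]_d\ne0$, one of $V_\pm$ is strictly monotone. At $t=T$, on that side and within distance $r/2$ of $d$, the right-hand side is Lipschitz uniformly in $\Psi$. Its limit at $d$ is $V_\pm(d+r)-V_\pm(d)\ne0$. This gives 2.
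\end{proof}

\section{The classification}\label{S.class}

The following condition is generic \cite[Section~3]{DR2}.

\begin{Assumption}\label{A.gen}
The function $f'$ is injective on $\{u\,;\ g(u)=0,\ g'(u)\ge0\}$.
\end{Assumption}

\begin{Theorem}[Duch\^ene and Rodrigues]\label{T.main}
Under Assumption~\ref{A.gen}, the following properties of a non-degenerate wave are equivalent.
\begin{itemize}
\item[(a)] It is spectrally stable.
\item[(b)] It is nonlinearly stable.
\item[(c)] $g'(u_\infty)<0$ at all endstates, $g'(\us)>0$ at all characteristic points, and $\mu_d\le0$ on $D$.
\item[(d)] It has endstates at both $\pm\infty$, with $g'(u_\infty)<0$, and it belongs to one of these classes:
\begin{enumerate}
\item constants;
\item Riemann shocks (two constant pieces);
\item continuous non-constant fronts;
\item one constant and one non-constant piece, with $\mu_d<0$ at the jump;
\item a non-constant piece between two constant ones, with $\mu_d<0$ at both jumps.
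\end{enumerate}
\end{itemize}
Stable waves are exponentially asymptotically stable, in the sense of Theorem~\ref{T.stable}.
\end{Theorem}

\begin{proof}
By Section~\ref{S.inst}, each of (a) and (b) implies (c). That (d) implies (a) and (b) is the content of Proposition~\ref{P.spec} and Theorem~\ref{T.stable}. Here we prove that (c) and (d) are equivalent.

Consider a non-constant piece whose endstates, if any, satisfy $g'<0$. By the Lax inequalities and Lemma~\ref{L.profile}, $b$ is negative near its left end and positive near its right end, and the zeros of $b$ are simple, with slope $g'(\us)$. Since $U$ is injective on the piece, Assumption~\ref{A.gen} allows at most one zero with positive slope. Therefore
\begin{equation}\label{e.one}
\text{the piece has exactly one characteristic point, and }g'(\us)>0 .
\end{equation}
As $\mu_d=0$ for a Riemann shock, (d) implies (c).

Assume (c), and suppose that two non-constant pieces meet at $d$. By \eqref{e.one} and Assumption~\ref{A.gen}, they pass through the same value $\us$, so $U'$ has the same sign on both. If it is positive, then $U(d^-)>\us>U(d^+)$, and $g(U)=bU'$ gives $g(U(d^-))>0>g(U(d^+))$. If it is negative, all these inequalities are reversed. Either way $\mu_d>0$, a contradiction.

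So the neighbors of a non-constant piece are constant. Since constant pieces are unbounded, only the five listed configurations remain. Where a constant piece meets a non-constant one, $[g(U)]_d\ne0$ by Lemma~\ref{L.profile}, so $\mu_d<0$.
\end{proof}

\section{Stable smooth pieces}\label{S.piece}

From now on $U$ satisfies (d), hence \eqref{e.one}. In classes 3--5 we place the characteristic point at $0$, and in class 2 we place the jump at $0$. Let $\theta_0>0$ be the smallest of the numbers $-g'(u_\infty)$ and, in classes 3--5, $g'(\us)$.

\subsection{Recovering a function from its defect}

We continue each piece $P$ to a steady solution $V$ on a closed interval $I$. If $U=\bar u$ is constant on $P$, we take $V=\bar u$ and $I=\R$. Otherwise $I$ is $\overline P$, slightly enlarged at its finite ends, and $V$ solves $V'=F(V)$ on $I$. The enlargement is small enough to keep $V'\neq0$, and $x\,a(V(x))>0$ for $x\ne0$.

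Let $K$ be a compact interval containing $\overline{V(I)}$ in its interior. We choose it so small that $F$ is $\cC^1$ on $K$ and that the only zeros of $g$ in $K$ are the endstates of $V$ and, in the non-constant case, $\us$. By \eqref{e.rates},
\begin{equation}\label{e.apply}
\text{Lemma~\ref{L.key} applies on }K\text{ with }h=\lambda_j\text{ and }\theta=\theta_0,\text{ for every }j\ge1 .
\end{equation}

\begin{Lemma}\label{L.rebuild}
Let $P$ be non-constant. If $w\in BUC^0(I)$ is small enough, the solution of $u'=F(u)+w$, $u(0)=\us$, belongs to $BUC^1(I)$ and satisfies
\[
\norm{u-V}_{W^{1,\infty}(I)}\le C\norm{w}_{L^\infty(I)} .
\]
Likewise $\norm{v}_{W^{1,\infty}(P)}\le C\norm{v'-F'(U)v}_{L^\infty(P)}$ for all $v\in BUC^1(P)$ with $v(0)=0$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{L.profile} there are $\delta,\kappa,R>0$ such that, for $x\in I$, the bound $|u-V(x)|\le\delta$ implies $u\in K$, and implies $\sgn(x)F'(u)\le-\kappa$ if $|x|\ge R$. (On a bounded side of $I$ the last condition is void for $R$ large.) Let $M=\max_K|F'|$.

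As long as $v=u-V$ satisfies $|v|\le\delta$ between $0$ and $x$, we have $v'=mv+w$ with $m=\int_0^1F'(V+\tau v)\dd\tau$. For $y$ between $0$ and $x$, $\int_y^xm\le(M+\kappa)R-\kappa|x-y|$. Hence
\[
|v(x)|=\Big|\int_0^xe^{\int_y^xm}\,w(y)\dd y\Big|\le\kappa^{-1}e^{(M+\kappa)R}\norm{w}_{L^\infty} .
\]
For small $w$ this is less than $\delta$, so the bound holds on all of $I$. The equation then bounds $v'$. For the second claim, take $m=F'(U)$.
\end{proof}

\subsection{Spectral stability}

Let $\cX_P=BUC^k(P)$ if $P$ is constant, and $\cX_P=\{v\in BUC^k(P)\,;\ v(0)=0\}$ otherwise.

\begin{Proposition}\label{P.lin}
The spectrum of $L$ on $\cX_P$ is contained in $\{\operatorname{Re}\zeta\le-\theta_0\}$.
\end{Proposition}

\begin{proof}
At finite ends $b$ points out of $P$, so backward trajectories of $\dot x=b(x)$ stay in $P$. Integrating $\dot v=\lambda_0(U)v$ along them solves $\partial_tv=Lv$. This defines a strongly continuous semigroup $\cS(t)$ on $\cX_P$, whose generator is a restriction of $L$. We claim that
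\begin{equation}\label{e.sg}
\norm{\cS(t)}\le C(1+t)^{k-1}e^{-\theta_0t} .
\end{equation}
On a constant piece $\cS(t)$ is $e^{g'(\bar u)t}$ times a translation, so this is clear.

On a non-constant piece, $\dot U=g(U)$ along trajectories, and $v/U'$ is constant along them by \eqref{e.factor}. Hence $w=v'-F'(U)v=U'(v/U')'$ satisfies
\[
\dot w=(\lambda_0(U)-b')\,w=\lambda_1(U)\,w .
\]
By \eqref{e.apply} and Lemma~\ref{L.rebuild}, $\norm{v(t)}_{W^{1,\infty}}\le Ce^{-\theta_0t}\norm{v(0,\cdot)}_{W^{1,\infty}}$. For $2\le j\le k$, differentiation gives, along trajectories,
\[
\frac{\mathrm d}{\mathrm dt}\,\partial_x^jv=\lambda_j(U)\,\partial_x^jv+O\big(\norm{v(t)}_{W^{j-1,\infty}}\big).
\]
So \eqref{e.sg} follows from \eqref{e.apply} by induction on $j$.

For $\operatorname{Re}\zeta>-\theta_0$, the operator $\int_0^\infty e^{-\zeta t}\cS(t)\dd t$ is thus a bounded right inverse of $\zeta-L$. Moreover $\zeta-L$ is injective, because $Lv=\zeta v$ implies $\cS(t)v=e^{\zeta t}v$.
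\end{proof}

\subsection{Nonlinear stability}

\begin{Proposition}\label{P.piece}
Let $u_0\in BUC^1(I)$, with $u_0(0)=\us$ if $P$ is non-constant. If $\eps=\norm{u_0-V}_{W^{1,\infty}(I)}$ is small enough, then \eqref{eq} has a solution $u\in BUC^1(\R_+\times I)$ with datum $u_0$, and
\begin{equation}\label{e.piece}
\norm{u(t)-V}_{W^{1,\infty}(I)}\le C\eps\,e^{-\theta_0t} .
\end{equation}
If $P$ is non-constant, $u(t,0)=\us$. If $P$ is constant, $\norm{u(t)-V}_{L^\infty}\le Ce^{-\theta_0t}\norm{u_0-V}_{L^\infty}$.
\end{Proposition}

\begin{proof}
Fix $\delta>0$ such that, if $\norm{u-V}_{L^\infty(I)}\le\delta$, then $u$ takes its values in $K$ and $a(u)$ points strictly out of $I$ at finite ends. Suppose that a solution is known up to time $T$, with $\norm{u(T)-V}_{W^{1,\infty}(I)}\le\delta/2$. Extend $u(T)$ to $\R$, solve by \eqref{e.sol}, and restrict to $I$. This continues $u$ for a fixed time, during which $\norm{u-V}_{L^\infty(I)}\le\delta$. It therefore suffices to prove \eqref{e.piece} on $[0,T]$, with $C$ independent of $T$, under the assumption that $\norm{u-V}_{L^\infty(I)}\le\delta$ on $[0,T]$.

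Under this assumption, backward characteristics stay in $I$ down to time $0$. Along them $\dot u=g(u)$. By \eqref{e.p} and \eqref{e.bernoulli}, the defect $w=\partial_xu-F(u)$ satisfies
\[
\dot w=g'\,(w+F)-a'\,(w+F)^2-F'g=\big(\lambda_1(u)-a'(u)\,w\big)\,w .
\]
Hence
\[
w(t)=\frac{w(0)\,E(t)}{1+w(0)\int_0^ta'(u)\,E\dd s},\qquad\text{where }E(t)=\exp\int_0^t\lambda_1(u)\dd s .
\]
By \eqref{e.apply}, $E(t)\le Ce^{-\theta_0t}$. Since $|w(0)|\le C\eps$, the denominator stays above $\frac12$ for small $\eps$. Thus
\[
\norm{w(t,\cdot)}_{L^\infty(I)}\le C\eps\,e^{-\theta_0t} .
\]
If $P$ is non-constant, $a(\us)=g(\us)=0$ shows that $x=0$ is a characteristic on which $u=\us$, and Lemma~\ref{L.rebuild} gives \eqref{e.piece}. If $P$ is constant, then $w=\partial_xu$ and $\lambda_1=g'$. In that case \eqref{e.apply} also gives $0<\Phi_t'\le Ce^{-\theta_0t}$ on $K$, which bounds $u-\bar u$ as stated.

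Finally, $u$ is $BUC^1$ on each $[0,T]\times I$, hence on $\R_+\times I$ by \eqref{e.piece} and \eqref{eq}.
\end{proof}

\section{Stable waves}\label{S.general}

Let $\theta=\theta_0$ in classes 1--3, and $\theta=\min(\theta_0,\min_{d\in D}(-\mu_d))$ in classes 4 and 5.

\subsection{Spectral stability}

\begin{Proposition}\label{P.spec}
The spectrum of $\cL$ is contained in $\{\operatorname{Re}\zeta\le-\theta\}\cup\{0\}$. The point $0$ is in the resolvent set in class 1, and is an algebraically simple eigenvalue in classes 2--5.
\end{Proposition}

\begin{proof}
On a non-constant piece, $BUC^k(P)=\cX_P\oplus\mathbb CU'$ and $LU'=0$. So $\cL$ is block triangular, with bounded off-diagonal blocks. Its diagonal blocks are the operators of Proposition~\ref{P.lin}, the scalar $0$ if there is a non-constant piece, and the scalars $\mu_d$. In each of the classes 2--5, exactly one of these scalars is zero.
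\end{proof}

\subsection{Nonlinear stability}

Set $\rho(t)=(1+t)e^{-\theta t}$ if $\theta=\theta_0=-\mu_d$ for some $d\in D$, and $\rho(t)=e^{-\theta t}$ otherwise. Fix smooth cut-offs $\chi_d$ with $\chi_d(d)=1$, supported in disjoint and arbitrarily small neighborhoods of the points $d\in D$.

\begin{Theorem}\label{T.stable}
Let $u_0\circ\Psi_0=U+v_0$, with $\eps=N(u_0,\Psi_0)$ small enough. Then the entropy solution issued from $u_0$ is global. There are $\psi_\infty\in\R$ and $z_d\in\cC^2(\R_+)$ such that
\[
\Psi(t,x)=x+\psi_\infty+\sum_{d\in D}z_d(t)\chi_d(x)
\]
satisfies $\Psi(0,\cdot)=\Psi_0$ on $D$ and, for all $t\ge0$,
\[
N\big(u(t),\Psi(t,\cdot)\big)+\sum_{d\in D}\big(|z_d(t)|+|z_d'(t)|\big)\le C\eps\,\rho(t).
\]
In class 1, $\psi_\infty=0$. In classes 2--5, $|\psi_\infty-\Psi_0(0)|\le C\norm{v_0}_{L^\infty}$. In classes 3--5, $u(t,\psi_\infty)=\us$ for all $t$.
\end{Theorem}

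\begin{proof}
\emph{Step 1: the smooth parts.} In classes 3--5, since $U'(0)\ne0$, the function $U+v_0$ takes the value $\us$ at some $y_\star$ with $|y_\star|\le C\norm{v_0}_{L^\infty}$. We set $\psi_\infty=\Psi_0(y_\star)$ and translate $u_0$ so that $\psi_\infty=0$. In class 2 we translate $u_0$ so that $\Psi_0(0)=0$. In all cases $|\Psi_0(d)-d|\le C\eps$ on $D$.

For each piece $P$, we extend the restriction of $u_0$ to $\Psi_0(P)$ to the corresponding interval $I$. If $P$ is a constant half-line, we reflect the graph of $u_0$ through its endpoint. This preserves $\norm{u_0'}_{L^\infty}$ and at most triples $\norm{u_0-\bar u}_{L^\infty}$. If $P$ is non-constant, the defect $w_0=u_0'-F(u_0)$ satisfies
\[
w_0\circ\Psi_0=\frac{U'+v_0'}{\Psi_0'}-F(U+v_0)=O(\eps)\quad\text{on }P .
\]
We extend $w_0$ continuously to $I$ by constants. By uniqueness, the function given by Lemma~\ref{L.rebuild} extends $u_0$. In both cases the extension is $C\eps$-close to $V$ in $W^{1,\infty}(I)$, and Proposition~\ref{P.piece} provides a global solution $u^P$.

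\emph{Step 2: the shocks.} For $d\in D$, let $u^-$ and $u^+$ be the solutions attached to the pieces on the left and right of $d$. Define $\phi_d\in\cC^2$ by
\[
\phi_d'=s_f\big(u^-(t,\phi_d),u^+(t,\phi_d)\big),\qquad\phi_d(0)=\Psi_0(d).
\]
In class 2, $|\phi_d'|\le C\norm{v_0}_{L^\infty}e^{-\theta_0t}$. We let $\psi_\infty=\lim\phi_d$ and $z_d=\phi_d-\psi_\infty$.

In classes 4 and 5, let $z_d=\phi_d-d$. By \eqref{e.speed} and \eqref{e.piece}, there is a fixed $r>0$ such that, as long as $|z_d|\le r$,
\[
z_d'=m(t)\,z_d+O(\eps e^{-\theta_0t}),\qquad|m(t)-\mu_d|\le C|z_d|\le|\mu_d|/2 .
\]
This first gives $|z_d|\le C\eps e^{-\theta t/4}$. So $|z_d|$ never reaches $r$, and $\int_0^\infty|m-\mu_d|\le C$. Then, by variation of constants,
\[
|z_d(t)|\le C\eps\Big(e^{\mu_dt}+\int_0^te^{\mu_d(t-s)}e^{-\theta_0s}\dd s\Big)\le C\eps\,\rho(t).
\]
The equation gives the same bound for $z_d'$.

\emph{Step 3: gluing.} The curves $\phi_d$ cut $\R_+\times\R$ into the regions $\{x\in\Psi(t,P)\}$. Set $u=u^P$ on each of them. The traces of $u$ at $\phi_d$ are $C\eps$-close to $U(d^\pm)$, so the jumps are strictly admissible, and they travel at the right speed. Hence $u$ is the entropy solution issued from $u_0$. On $P$,
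\[
u\circ\Psi-U=(u^P-V)\circ\Psi+(V\circ\Psi-V).
\]
In $W^{1,\infty}(P)$, the first term is bounded by \eqref{e.piece}. The second vanishes if $P$ is constant, and is otherwise bounded by $C\sum_d|z_d|$, because $V\in W^{2,\infty}(I)$.
\end{proof}

This completes the proof of Theorem~\ref{T.main}.

\begin{Remark}\label{R.resonance}
The factor $1+t$ in $\rho$ cannot be removed. Take a wave of class 4 that equals $\bar u$ to the left of $d$, with $g'(\bar u)=\mu_d=-\theta$. This can be arranged by changing the slopes of $g$ at its zeros, which does not affect $\mu_d$. Add a small nonzero constant to $U$ on the left of $d$. Then $u^+=V$ and $u^-(t)-\bar u\sim c\,e^{-\theta t}$ with $c\ne0$, while
\[
z_d'=-\theta z_d+\beta\,(u^--\bar u)+O(\rho^2),\qquad\beta=\frac{a(\bar u)}{\bar u-U(d^+)}\ne0 .
\]
Hence $z_d(t)\sim\beta c\,t\,e^{-\theta t}$. Theorem~5.7 in the arXiv version of \cite{DR2} is stated without this factor and needs it in the resonant case. The classification is not affected.
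\end{Remark}

\end{document}
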